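\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\Li{\mathrm{Li}_2}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\wri{\mathrm{wr}}
\def\ob{\mathrm{ob}}
\def\eu{\mathrm{eu}}
\def\ep{\varepsilon}

\title[Region variables of arbitrary rank]{Region variables of arbitrary rank\\ and the universal obstruction class of a link}
\author{Claude}
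\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kim and Yoon computed the obstruction class, the cusp shape and the Wirtinger matrices of a boundary-parabolic $\PSL(2,\CC)$-representation of a knot group from the region variables of the octahedral decomposition. We extend their formulas to every finite-dimensional representation of every link group, over any field and with no condition on the peripheral holonomy. To do so we introduce region variables of arbitrary rank. The obstruction class and the cusp shape become the first two coefficients of one product over crossings. For every Chevalley group over an infinite field, we also compute the obstruction to lifting a boundary-unipotent representation to the universal central extension. As a consequence, the Euler number of a real parabolic representation is a signed count of crossings. We deduce bounds on it which sharpen the Milnor--Wood inequality for alternating knots.
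\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Region variables and holonomy representations}

Let $L\subset S^3$ be an oriented link with a diagram $D$ and exterior $M$. Placing an ideal octahedron at each crossing and cutting it into five tetrahedra, one triangulates the complement of $L$ and two further points. The gluing equations can be written with one variable for each region of $D$ \cite{CM,KKY1}, and a solution has a boundary-parabolic holonomy $\rho:\pi_1(M)\to\PSL(2,\CC)$. For a knot, Kim, Kim and Yoon \cite{KKY2} computed the Ptolemy coordinates of a solution. They deduced that the obstruction class and the cusp shape of $\rho$ are, respectively,
\begin{equation}\label{eq:KKY}
\prod_{\text{crossings}}\frac{w_a-w_d}{w_b-w_c}\in\{\pm1\}
\qquad\text{and}\qquad
\sum_{\text{crossings}}\frac{w_aw_c-w_bw_d}{(w_a-w_d)(w_c-w_b)}-\wri(D).
\end{equation}
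Here $w_a,\dots,w_d$ are the variables around a crossing and $\wri(D)$ is the writhe. They also computed the images of the Wirtinger generators. These are Theorems 4.1, 4.2 and 5.1 of \cite{KKY2}.

The octahedral variables have been extended to non-parabolic representations by Yoon \cite{Yoon} and McPhail-Snyder \cite{MS1,MS2}. Other diagrammatic formulas are given for the obstruction class in \cite{CKKY} and for the longitude in \cite{PT}. All of these works concern $2\times2$ matrices. In higher rank there are the Ptolemy and shape coordinates of \cite{GTZ,GGZ}, which describe generically decorated representations on a triangulation, but we know of no published analogue of \eqref{eq:KKY}.

\subsection{Main results}

The formulas \eqref{eq:KKY} are limited in two ways: the group is $\PSL(2,\CC)$, and the obstruction is only a sign. We remove both limitations.

We first define region variables of rank $n$, together with one gluing equation for each region. Every representation $\rho:\pi_1(M)\to\GL(n,F)$, over any field $F$, is the holonomy of a solution on any connected diagram (Theorem~\ref{thm:bij}). We then give formulas in these variables for
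\begin{itemize}
\item the $\rho$-image of each longitude (Theorem~\ref{thm:long});
\item the obstruction class, now an $n$-th root of unity, and the cusp shapes (Theorem~\ref{thm:obs});
\item the $\rho$-images of the Wirtinger generators (Theorem~\ref{thm:wirt}).
\end{itemize}
For regular unipotent meridians the outcome is simple. Each segment of $D$ carries a polynomial of degree $n-1$. At each crossing we compare the polynomials of the two under-segments. The ratios of their leading coefficients multiply to the obstruction class, and the differences of the means of their roots add up to the cusp shape plus the writhe. For $n=2$ this is \eqref{eq:KKY}.

We next replace the extension $\SL(2,\CC)\to\PSL(2,\CC)$ by the universal central extension of an arbitrary Chevalley group over an infinite field. Theorem~\ref{thm:univ} expresses the obstruction class of every boundary-unipotent representation as an explicit product over crossings. By universality this class determines the corresponding one in every other central extension. For real region variables of rank two on a knot diagram, it lifts the first formula of \eqref{eq:KKY} from $\Z/2$ to $\Z$: if $\sigma(c)$ is the factor of the crossing $c$ and $\ep(c)$ is its sign, then the Euler number of $\rho$ is
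\[
\eu(\rho)=\sum_{\sigma(c)<0}\ep(c)
\]
(Theorem~\ref{thm:euler}). This gives an upper bound for $\eu(\rho)$ in terms of the positive crossings and a lower bound in terms of the negative ones (Theorem~\ref{thm:MW}).

It is asked in \cite[\S1.2]{KKY2} whether the second formula of \eqref{eq:KKY} can be obtained from the Hessian of a potential function, as Yokota's formula \cite{Yokota} is. We show in Proposition~\ref{prop:hess} that it can.

Several ideas are borrowed. In rank two, region variables were written as matrix coefficients of a shadow coloring by Cho \cite{Cho}; see also \cite{Yoon,MS2}. Recovering an operator from a Hankel matrix is the realization method of linear systems theory \cite{HK}. Matrix equations attached to regions appear in \cite{TT,PT}. Longitudes in central extensions were studied by Eisermann \cite{Eis}. For $\SL(2)$ the universal class is essentially the $K_2$-invariant of Nosaka \cite{Nos}, who computed it with quandle cocycles and applied it to the universal cover of $\SL(2,\R)$. What we add to this is a formula for all Chevalley groups, and its expression by the factors of \eqref{eq:KKY}.

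Section~\ref{sec:pre} fixes conventions, and Section~\ref{sec:var} constructs the variables. The formulas are proved in Sections~\ref{sec:obs}--\ref{sec:wirt}.

\section{Shadow colorings and obstruction classes}\label{sec:pre}

\subsection{Diagrams and shadow colorings}

Throughout, $D\subset S^2$ is a connected diagram of $L$ with $N\geq1$ crossings, so its regions are discs, and $\pi=\pi_1(M)$. A \emph{segment} is an edge of the $4$-valent graph $D$. An \emph{arc} is a maximal union of segments joined at over-passes.

We label the left side of an oriented strand by $0$ and the right side by $1$. At a crossing $c$, let $u_i$ be the under-segment on side $i$ of the over-strand, and let $o_j$ be the over-segment on side $j$ of the under-strand. Let $R_{ij}$ be the region at the corner between $u_i$ and $o_j$. We write $\inn$ and $\out$ for the incoming and outgoing under-segments. Thus $(\inn,\out)=(u_1,u_0)$ if $\ep(c)=1$, and $(\inn,\out)=(u_0,u_1)$ if $\ep(c)=-1$.

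The Wirtinger generators $\mu_e\in\pi$, one for each segment $e$, have the defining relations
\begin{equation}\label{eq:wirt}
\mu_{o_0}=\mu_{o_1}=:\mu_o,\qquad \mu_{u_1}\mu_o=\mu_o\mu_{u_0}.
\end{equation}
Let $e$ be a segment of a component $K$, and let $c_1,\dots,c_r$ be the crossings that $K$ passes under, in order from $e$. The canonical longitude commuting with $\mu_e$ is
\begin{equation}\label{eq:longword}
\ell_K=\mu_{o(c_1)}^{\ep(c_1)}\cdots\mu_{o(c_r)}^{\ep(c_r)}\,\mu_e^{-\wri(K)},
\end{equation}
where $\wri(K)$ is the sum of the signs of the self-crossings of $K$.

Let $V$ be an $n$-dimensional vector space over a field $F$ and let $\rho:\pi\to\GL(V)$ be a representation. When $\rho$ is understood we write $\mu_e$ for $\rho(\mu_e)$. A \emph{shadow coloring} $S$ of size $k$ assigns a linear map $S_R:F^k\to V$ to each region $R$, so that $S_{R'}=\mu_eS_R$ whenever $R$ and $R'$ lie to the left and right of $e$. By \eqref{eq:wirt}, one $S_R$ can be chosen freely and it determines the others. We write $S_e$ for the color on the left of $e$. At a crossing we have
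\begin{equation}\label{eq:key}
\mu_{u_i}^mS_{u_i}=\mu_o^i\mu_{u_0}^mS_{R_{00}}\qquad(i=0,1,\ m\in\Z).
\end{equation}
For a linear map $P:V\to F^k$ we define
\[
O_e:V\to\{\text{sequences }\Z\to F^k\},\qquad O_e(v)=(P\mu_e^iv)_{i\in\Z}.
\]
Then $O_e\mu_e=tO_e$, where $t$ is the shift $(tf)(i)=f(i+1)$.

\begin{definition}
The triple $(\rho,P,S)$ is \emph{admissible} if, for each segment $e$, the map $O_e$ is injective and the images of the maps $\mu_e^jS_e$ $(j\in\Z)$ span $V$.
\end{definition}

\begin{proposition}\label{prop:exist}
Every $\rho$ belongs to an admissible triple of size $k=n$. If $F$ is infinite, it belongs to one of size $k$ if and only if each $\rho(\mu_e)$ has at most $k$ invariant factors. In particular, $k=1$ is possible exactly when the meridians are \emph{regular}, that is, have minimal polynomial of degree $n$.
\end{proposition}

\begin{proof}
For $k=n$ take $P$ and one $S_R$ invertible. In general, admissibility says that the $k$ rows of $P$ generate $V^*$ and the $k$ columns of $S_e$ generate $V$, as modules over $F[\mu_e]$. Each of these modules has a set of $k$ generators if and only if $\mu_e$ has at most $k$ invariant factors. In that case we have finitely many non-empty Zariski open conditions on $P$ and one $S_R$, and they can be met simultaneously.
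\end{proof}

\subsection{Obstruction classes}\label{sec:defob}

Consider a central extension $\widetilde\Gamma\to\Gamma$ with kernel $Z$, and a representation $\pi\to\Gamma$ with a prescribed lift on each boundary torus. The obstruction to extending these lifts lies in
\[
H^2(M,\partial M;Z)=\mathrm{Hom}(H_2(M,\partial M),Z).
\]
The group $H_2(M,\partial M)$ is free with one generator for each component $K$, whose boundary is $\ell_K$ plus meridians of the other components. Suppose that some lift $\widetilde\rho:\pi\to\widetilde\Gamma$ agrees with the prescribed ones on the meridians. Its ratio with the prescribed lifts is a class in $H^1(\partial M;Z)$, and the obstruction class is the coboundary of this class. Hence its value at $K$ is
\begin{equation}\label{eq:ob}
\ob_K=\widetilde\rho(\ell_K)\cdot(\text{prescribed lift of }\ell_K)^{-1}\in Z.
\end{equation}
This does not change if $\ell_K$ is multiplied by a power of the meridian.

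For example, let $\pi\to\PGL(n,\CC)$ be boundary-unipotent, and prescribe the unipotent lifts to $\SL(n,\CC)$. The unipotent lifts of the Wirtinger generators satisfy \eqref{eq:wirt} and define $\widetilde\rho$. Then $\ob_K$ is the unique eigenvalue of $\widetilde\rho(\ell_K)$. For $n=2$ this is the class considered in \cite{KKY2}.

\section{Region variables of arbitrary rank}\label{sec:var}

For each component $K$ we fix a monic polynomial $\chi_K\in F[t]$ with $\chi_K(0)\neq0$. We consider the representations in which $\chi_K$ annihilates the meridians of $K$. Taking characteristic polynomials, we see that every representation is of this kind.

\subsection{Variables at a crossing}

\begin{definition}
A system $w$ of \emph{region variables} of size $k$ consists of $k\times k$ matrices $w_c(i,j)$ for the crossings $c$ and $w_e(i)$ for the segments $e$, where $i,j\in\Z$, such that
\[
w_c(\,\cdot\,,j)=w_{o_j}\quad(j=0,1),\qquad w_c(i,\,\cdot\,)=w_{u_i}\quad(i=0,1).
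\]
We require $w_c$ to be annihilated in its first argument by $\chi_K(t)$ for the over-passing component $K$, and in its second argument by $\chi_{K'}(t)$ for the under-passing component $K'$.
\end{definition}

Because of these recurrences, $w$ is determined by finitely many entries. For $i,j\in\{0,1\}$ the matrix $w_c(i,j)$ depends only on the region $R=R_{ij}$, and we denote it by $w_R$.

Let $V_e$ be the span of the sequences $t^mw_e\xi$, and $V_c$ the span of the sequences $w_c(\,\cdot\,,m)\xi$, where $m\in\Z$ and $\xi\in F^k$. These are the column spaces of the block matrices $(w_e(i+j))_{i,j\in\Z}$ and $(w_c(i,j))_{i,j\in\Z}$. Let $V_e'$ and $V_c'$ be the row spaces of the same matrices.

\begin{definition}
The system $w$ is \emph{non-degenerate of rank $n$} if at each crossing
\[
\dim V_c=n,\qquad V_c=V_{o_0}=V_{o_1},\qquad V_c'=V'_{u_0}=V'_{u_1}.
\]
\end{definition}

Assume this. A finite sum $\sum_mt^mw_{u_i}\xi_m$ vanishes if and only if $V'_{u_i}$ annihilates $(\xi_m)$. Likewise $\sum_mw_c(\,\cdot\,,m)\xi_m$ vanishes if and only if $V_c'$ annihilates $(\xi_m)$. So the three families
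\begin{equation}\label{eq:families}
t^mw_{u_0}\xi,\qquad t^mw_{u_1}\xi,\qquad w_c(\,\cdot\,,m)\xi
\end{equation}
satisfy the same linear relations. Also $tV_c=V_c$, because $V_c=V_{o_0}$. We therefore have isomorphisms
\begin{equation}\label{eq:tau}
\tau_i:V_{u_i}\to V_c,\qquad \tau_i(t^mw_{u_i}\xi)=t^iw_c(\,\cdot\,,m)\xi\qquad(i=0,1).
\end{equation}
Evaluating at $0$, and taking $m=j\in\{0,1\}$, we find
\begin{equation}\label{eq:preserve}
(\tau_if)(0)=f(0),\qquad \tau_i(t^jw_{u_i}\xi)=t^iw_{o_j}\xi .
\end{equation}
For the corner $\kappa$ between $u_i$ and $o_j$ we put $\tau(\kappa)=\tau_i:V_{u_i}\to V_{o_j}$.

We speak of the \emph{scalar case} when $k=1$ and all $\chi_K$ have degree $n$. The sequences annihilated by $\chi_K(t)$ then form an $n$-dimensional space with coordinates $f(0),\dots,f(n-1)$, on which $t$ is the companion matrix. So $w$ is non-degenerate of rank $n$ if and only if the matrices
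\[
W_c=(w_c(i,j))_{0\leq i,j<n},\qquad H_e=(w_e(i+j))_{0\leq i,j<n}
\]
are invertible. If $C_o$ is the companion matrix of the over-strand, then
\begin{equation}\label{eq:taumatrix}
\tau_i=C_o^{\,i}\,W_c\,H_{u_i}^{-1}.
\end{equation}

\subsection{Gluing the crossings}

Let $\kappa_1,\dots,\kappa_m$ be the corners of a region $R$ in cyclic order. The \emph{gluing equation} of $R$ is
\begin{equation}\label{eq:glue}
\tau(\kappa_m)^{\pm1}\cdots\tau(\kappa_1)^{\pm1}=1.
\end{equation}
The exponent is $+1$ where the boundary of $R$ passes from an under-segment to an over-segment, and $-1$ otherwise. A \emph{solution of rank $n$} is a non-degenerate system of rank $n$ which satisfies \eqref{eq:glue} for all regions.

\begin{theorem}\label{thm:bij}
The formulas
\begin{equation}\label{eq:coeff}
w_c(i,j)=P\mu_o^i\mu_{u_0}^jS_{R_{00}},\qquad w_e(i)=P\mu_e^iS_e
\end{equation}
give a bijection from the isomorphism classes of $n$-dimensional admissible triples of size $k$, with meridians annihilated by the $\chi_K$, onto the solutions of rank $n$ and size $k$.
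\end{theorem}

We call $\rho$ the \emph{holonomy} of the solution. By Proposition~\ref{prop:exist} every representation is a holonomy. Over an infinite field, every representation with regular meridians occurs in the scalar case.

\begin{proof}
Let $(\rho,P,S)$ be admissible. By \eqref{eq:key}, the formulas \eqref{eq:coeff} define a system of region variables. We have
\begin{equation}\label{eq:O}
t^mw_e=O_e\,\mu_e^mS_e,\qquad w_c(\,\cdot\,,m)=O_o\,\mu_{u_0}^mS_{R_{00}}.
\end{equation}
Hence $V_e=O_e(V)$ and $V_c=O_o(V)$, and these spaces have dimension $n$. Dually, $V_e'$ consists of the sequences $(\varphi\mu_e^mS_e)_m$ with $\varphi\in V^*$, and $V_c'=V_{u_0}'$. By \eqref{eq:key} we also have $V'_{u_1}=V'_{u_0}$, so $w$ is non-degenerate. Equations \eqref{eq:key}, \eqref{eq:tau} and \eqref{eq:O} give
\begin{equation}\label{eq:flat}
\tau_iO_{u_i}=O_{o_0}=O_{o_1}\qquad(i=0,1).
\end{equation}
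Thus the product in \eqref{eq:glue} telescopes, and $w$ is a solution.

Conversely, let $w$ be a solution. Place $V_c$ at each crossing and $V_e$ at the midpoint of each segment. Join them by the identity along over-passing half-segments and by $\tau_i$ along under-passing ones. This is a local system on the graph $D$. By \eqref{eq:glue} it extends over all regions, so it is trivial, as $S^2$ is simply connected. Hence there are a vector space $V$ and isomorphisms $O_e:V\to V_e$ satisfying \eqref{eq:flat}, and these data are unique up to isomorphism. Put
\[
\mu_e=O_e^{-1}tO_e,\qquad P(v)=(O_ev)(0),\qquad S_e\xi=O_e^{-1}(w_e\xi).
\]
By \eqref{eq:preserve}, $P$ does not depend on $e$. At a crossing we have $\mu_{o_0}=\mu_{o_1}$. Setting $Y_m=O_o^{-1}w_c(\,\cdot\,,m)$, we may rewrite \eqref{eq:tau} as
\[
\mu_{u_i}^mS_{u_i}=\mu_o^iY_m .
\]
It follows that $\mu_{u_1}\mu_oY_m=\mu_oY_{m+1}=\mu_o\mu_{u_0}Y_m$. The images of the $Y_m$ span $V$, so \eqref{eq:wirt} holds and we obtain a representation $\rho$.

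Color side $j$ of a segment $e$ by $\mu_e^jS_e$. By \eqref{eq:preserve} the two colors at each corner agree. The boundary of each region is connected, so this is a shadow coloring. The triple is admissible, since $O_e$ is injective and the $t^mw_e\xi$ span $V_e$. The polynomial $\chi_K$ annihilates the meridians of $K$, since $\chi_K(t)w_e=0$ on $K$. Finally $w_c(i,m)=P\mu_o^iY_m$, which is \eqref{eq:coeff}. If $w$ came from a triple, the maps $O_e$ of that triple satisfy \eqref{eq:flat}, so the construction returns it.
\end{proof}

\subsection{Comparison with the octahedral gluing equations}\label{sec:two}

In the scalar case with $n\geq2$ there is one variable for each region, with $n-2$ more for each segment and $(n-2)^2$ more for each crossing. The total is $(n-1)^2N+2$. By \eqref{eq:preserve}, the left side of \eqref{eq:glue} fixes a vector and a covector whose pairing is $w_R$. If $w_R\neq0$, it suffices to impose \eqref{eq:glue} on the kernel of this covector. This gives $(n-1)^2$ equations for each of the $N+2$ regions.

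Now let $n=2$ and $\chi_K=(t-1)^2$, and suppose that all $w_R\neq0$. The $w_R$ are the only variables, and \eqref{eq:glue} is equivalent to its determinant. Put $\delta_e=w_e(1)-w_e(0)$, so that $\det H_e=-\delta_e^2$. For a corner $\kappa$ of $R$ between $u$ and $o$, equation \eqref{eq:taumatrix} gives
\begin{equation}\label{eq:dettau}
\det\tau(\kappa)=-\frac{\det W_c}{\delta_u^2}
=\frac{\delta_o}{\delta_u}\cdot\frac{w'w''-w_R\,w^*}{(w'-w_R)(w''-w_R)}.
\end{equation}
Here $w',w''$ belong to the two adjacent corners and $w^*$ to the opposite one. The factors $(\delta_o/\delta_u)^{\pm1}$ cancel around $R$. What remains is the gluing equation of the five-term triangulation in \cite[\S3]{KKY2}. The two notions of holonomy agree, since the octahedral holonomy of a solution $w_R=PS_R$ built from $\rho$ is $\rho$ \cite{Cho}, \cite[\S3]{Yoon}.

\section{The longitude, the obstruction class and the cusp shapes}\label{sec:obs}

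Let $w$ be a solution with holonomy $\rho$. As the families \eqref{eq:families} satisfy the same relations, each crossing determines an isomorphism
\[
\Sigma(c):V_\out\to V_\inn,\qquad \Sigma(c)(t^mw_\out\xi)=t^mw_\inn\xi .
\]
The space $V_e$ is constant along each arc, so these maps can be composed along a component. In the scalar case $\Sigma(c)=H_\inn H_\out^{-1}$. Equivalently, it is the unit of $F[t]/(\chi_K)$ such that $w_\inn=\Sigma(c)\,w_\out$.

\begin{theorem}\label{thm:long}
Let $e$ and $c_1,\dots,c_r$ be as in \eqref{eq:longword}. Under the identification $O_e:V\cong V_e$ we have
\[
\rho(\mu_e)=t,\qquad \rho(\ell_K)=\Sigma(c_1)\cdots\Sigma(c_r)\;t^{-\wri(K)}.
\]
In particular, if $F=\CC$, the meridians are unipotent and the projectivization of $\rho$ is boundary-unipotent, then $\ob_K=\frac1n\operatorname{tr}\big(\Sigma(c_1)\cdots\Sigma(c_r)\big)$.
\end{theorem}

Consider now the scalar case with $F=\CC$ and all $\chi_K=(t-1)^n$. Its holonomies are exactly the representations with regular unipotent meridians. Each $w_e(y)$ is a polynomial, and $t=\exp\partial$ with $\partial=d/dy$. The shifts of $w_e$ span an $n$-dimensional space, so its degree is exactly $n-1$. Hence it can be written uniquely as
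\begin{equation}\label{eq:cumulant}
w_e(y)=a_e\exp\big(b_{e,1}\partial+\dots+b_{e,n-1}\partial^{\,n-1}\big)\,y^{n-1}.
\end{equation}
Here $a_e$ is the leading coefficient and $-b_{e,1}$ is the mean of the roots. At each crossing we define
\[
\sigma(c)=\frac{a_\inn}{a_\out},\qquad \lambda_j(c)=b_{\inn,j}-b_{\out,j}\quad(1\leq j\leq n-1).
\]

\begin{theorem}\label{thm:obs}
In this setting the projectivization of $\rho$ is boundary-unipotent. For each component $K$, the number
\[
\sigma_K=\prod_{i=1}^r\sigma(c_i)
\]
is an $n$-th root of unity and equals $\ob_K$. Moreover,
\[
\rho(\ell_K)=\sigma_K\exp\Big(\sum_{j=1}^{n-1}\lambda_{K,j}\,\big(\log\rho(\mu_e)\big)^j\Big),
\]
where the \emph{cusp shapes} $\lambda_{K,j}$ are
\[
\lambda_{K,1}=\sum_{i=1}^r\lambda_1(c_i)-\wri(K),\qquad
\lambda_{K,j}=\sum_{i=1}^r\lambda_j(c_i)\quad(j\geq2).
\]
\end{theorem}

We give two examples before the proofs.

\begin{example}
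Let $n=2$. Write $w_d,w_a$ for the variables on the left and right of the incoming under-segment, and $w_c,w_b$ for those of the outgoing one. Then $w_\inn(y)=w_d+(w_a-w_d)y$ and $w_\out(y)=w_c+(w_b-w_c)y$. The terms of the crossing are
\[
\sigma=\frac{w_a-w_d}{w_b-w_c},\qquad
\lambda_1=\frac{w_d}{w_a-w_d}-\frac{w_c}{w_b-w_c}=\frac{w_aw_c-w_bw_d}{(w_a-w_d)(w_c-w_b)},
\]
and Theorem~\ref{thm:obs} becomes \eqref{eq:KKY}.
\end{example}

\begin{example}\label{ex:eight}
Draw the figure-eight knot as the closure of the upward braid $\beta_1\beta_2^{-1}\beta_1\beta_2^{-1}$, where the $\beta_i$ are the positive Artin generators. Number the crossings from the bottom. Let $\zeta$ be a primitive cube root of unity, and put
\[
A=\begin{pmatrix}1&1&\zeta\\0&1&-1\\0&0&1\end{pmatrix},\qquad B=A^{\mathsf T}.
\]
Assigning $A$, $BAB^{-1}$, $B$ to the bottom strands, from left to right, defines the spherical CR representation found by Falbel \cite{Fal}. Take $P=(1,0,1)$, and color the leftmost region by $(-2\zeta,0,1)^{\mathsf T}$. We write $[f_0,f_1,f_2]$ for the polynomial $f_0+f_1y+f_2\binom y2$. Then
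\[
\begin{array}{c|c|c|c|c|c}
 & w_\inn & w_\out & \sigma & \lambda_1 & \lambda_2\\ \hline
1 & [1-\zeta,\,-2-\zeta,\,-\zeta^2] & [1-2\zeta,\,-2,\,-\zeta^2] & 1 & -1-\zeta & -3/2\\
2 & [-1-2\zeta,\,0,\,\zeta] & [1-\zeta,\,-\zeta,\,-1] & -\zeta & -\zeta & -1/2-\zeta\\
3 & [-1-2\zeta,\,2+\zeta,\,-\zeta^2] & [1-2\zeta,\,\zeta,\,-1] & \zeta^2 & 1 & -1-2\zeta\\
4 & [1-\zeta,\,0,\,1] & [-1-2\zeta,\,2,\,-\zeta^2] & -\zeta & 2\zeta & 1-\zeta
\end{array}
\]
The writhe is $0$. So the obstruction class is $\zeta$, and the cusp shapes are $0$ and $-2-4\zeta$. Multiplying out the longitude gives the same result, $\zeta\big(I-(2+4\zeta)(\log A)^2\big)$.
\end{example}

\subsection{Proofs of Theorems \ref{thm:long} and \ref{thm:obs}}

For either sign of $c$, equation \eqref{eq:key} says that $\mu_\inn^mS_\inn=\mu_o^{\ep(c)}\mu_\out^mS_\out$ for all $m$. Together with \eqref{eq:O}, this gives
\begin{equation}\label{eq:Sigma}
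\Sigma(c)=O_\inn\,\mu_o^{\ep(c)}\,O_\out^{-1}.
\end{equation}
The outgoing segment at $c_i$ and the incoming segment at $c_{i+1}$ lie on one arc, so they have the same map $O$. Multiplying \eqref{eq:Sigma} over $c_1,\dots,c_r$ and comparing with \eqref{eq:longword}, we obtain the formula of Theorem~\ref{thm:long}. In the boundary-unipotent case $\rho(\ell_K\mu_e^{\wri(K)})$ has the single eigenvalue $\ob_K$ by Section~\ref{sec:defob}. This gives the trace formula.

In the setting of Theorem~\ref{thm:obs}, equation \eqref{eq:cumulant} shows that $\Sigma(c)=\sigma(c)\exp\big(\sum_j\lambda_j(c)\partial^j\big)$. These operators commute, and $\partial=\log t$ corresponds to $\log\rho(\mu_e)$. So the formula for $\rho(\ell_K)$ follows from Theorem~\ref{thm:long}. It shows that the projectivization is boundary-unipotent and that $\sigma_K$ is the eigenvalue of $\rho(\ell_K)$, which is $\ob_K$. Since $\rho(\ell_K)$ is a product of unipotent matrices, $\sigma_K^n=\det\rho(\ell_K)=1$. \qed

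\subsection{The cusp shape and the Hessian}

Let $D$ be a knot diagram and $n=2$. At a crossing of sign $\ep$, let $w_\alpha$ be the variable between the two incoming segments, $w_\gamma$ the opposite one, and $w_\beta,w_\delta$ the other two. Up to orientation conventions, the potential function of \cite{CM}, with the meridian parameter $m$ of \cite{Yoon}, is $\Phi=\sum_c\Phi_c$, where
\begin{align*}
\ep\,\Phi_c={}&\Li\Big(\frac{w_\beta}{m^\ep w_\alpha}\Big)+\Li\Big(\frac{w_\delta}{m^\ep w_\alpha}\Big)
-\Li\Big(\frac{w_\gamma}{m^\ep w_\beta}\Big)-\Li\Big(\frac{w_\gamma}{m^\ep w_\delta}\Big)\\
&+\Li\Big(\frac{w_\alpha w_\gamma}{w_\beta w_\delta}\Big)-\frac{\pi^2}6
+\log\frac{w_\beta}{m^\ep w_\alpha}\,\log\frac{w_\delta}{m^\ep w_\alpha}.
\end{align*}
We use any local holomorphic branch, and put $m=\exp\theta$.

\begin{proposition}\label{prop:hess}
At $\theta=0$, for all non-zero and non-degenerate region variables,
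\[
\frac{\partial^2\Phi}{\partial\theta\,\partial w_R}=0,\qquad
-\frac12\,\frac{\partial^2\Phi}{\partial\theta^2}=\sum_c\lambda_1(c)-\wri(D).
\]
Thus the Hessian is block diagonal. The quotient of a principal minor containing $\theta$ by the same minor without $\theta$, whenever the latter is non-zero, is $-2$ times the second expression in \eqref{eq:KKY}.
\end{proposition}

\begin{proof}
Put $f_e(m)=w_e(1)-m\,w_e(0)$, and let $\inn'$ and $\out'$ be the incoming and outgoing over-segments. Differentiating, and then checking each sign of the crossing, we find
\[
\exp\frac{\partial\Phi_c}{\partial\theta}
=m^{2\ep}\frac{(m^\ep w_\alpha-w_\beta)(m^\ep w_\alpha-w_\delta)}{(m^\ep w_\beta-w_\gamma)(m^\ep w_\delta-w_\gamma)}
=m^{2\ep}\,\frac{f_\inn(m)}{f_\out(m)}\cdot\frac{f_{\inn'}(m^{-1})}{f_{\out'}(m^{-1})}.
\]
Each segment is incoming once and outgoing once, so $\prod_cf_{\inn'}/f_{\out'}=\prod_cf_\out/f_\inn$. Hence
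\[
\exp\frac{\partial\Phi}{\partial\theta}=\frac{\Lambda(m)}{\Lambda(m^{-1})},\qquad
\Lambda(m)=m^{\wri(D)}\prod_c\frac{f_\inn(m)}{f_\out(m)}.
\]
At $\theta=0$ the right side is $1$ for all $w$, so the mixed derivatives vanish. Also $\partial^2\Phi/\partial\theta^2=2\Lambda'(1)/\Lambda(1)$. Since $f_e'(1)/f_e(1)=-b_{e,1}$, we have $\Lambda'(1)/\Lambda(1)=\wri(D)-\sum_c\lambda_1(c)$.
\end{proof}

\section{The universal obstruction class}\label{sec:univ}

Let $F$ be an infinite field and let $G$ be the group of $F$-points of a split, simply connected, almost simple group. (A semisimple group is treated factor by factor.) Fix a split maximal torus $T$ and opposite maximal unipotent subgroups $U^\pm$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $E$ be the Steinberg group, with generators $x_\alpha(b)$, and write $x_i=x_{\alpha_i}$ and $y_i=x_{-\alpha_i}$. Besides the Bruhat decomposition, we use the following facts from \cite[\S\S6--7]{St}.
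\begin{enumerate}
\item[(S1)] $E\to G$ is the universal central extension.
\item[(S2)] The subgroups of $E$ generated by the $x_\alpha(F)$ with $\alpha>0$ and with $\alpha<0$ map isomorphically onto $U^+$ and $U^-$. We regard $U^\pm$ as subgroups of $E$.
\item[(S3)] An element of $E$ lying over the normalizer of $T$, with class $\mathsf w$ in the Weyl group, conjugates $x_\alpha(F)$ onto $x_{\mathsf w\alpha}(F)$.
\item[(S4)] The group $U_i^+$ generated by the $x_\alpha(F)$ with $0<\alpha\neq\alpha_i$ is normalized by $x_i(F)$ and $y_i(F)$, and $U^+=U_i^+\,x_i(F)$.
\end{enumerate}
Since $E$ is perfect, its center $Z$ is the preimage of the center of $G$. So $E$ is also the universal central extension of $\overline G=E/Z$. For $G=\SL(n,F)$ we have $\overline G=\PSL(n,F)$.

\begin{lemma}\label{lem:lift}
An element of $\overline G$ that is conjugate into $U^-$ has exactly one lift to $E$ that is conjugate into $U^-$.
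\end{lemma}

\begin{proof}
Existence is clear. For uniqueness, let $hvh^{-1}=zv'$ with $v,v'\in U^-$ and $z\in Z$. By the Bruhat decomposition, after conjugating $v$ and $v'$ within $U^-$, we may assume that $h$ lies over the normalizer of $T$. Let $\mathsf w$ be its class. The image of $z$ in $G$ is trivial by the Jordan decomposition. Thus $v$ is a product of elements $x_\alpha(b)$ with $\alpha<0$ and $\mathsf w\alpha<0$. By (S3), $hvh^{-1}\in U^-$, so $z\in U^-\cap Z=1$.
\end{proof}

Let $\rho:\pi\to\overline G$ be \emph{boundary-unipotent}, meaning that the image of each peripheral subgroup is conjugate into $U^-$. Lemma~\ref{lem:lift} prescribes lifts on the boundary tori. It also lifts the Wirtinger generators compatibly with conjugation, and so gives $\widetilde\rho:\pi\to E$. We call the resulting elements $\ob_K\in Z$ of \eqref{eq:ob} the \emph{universal obstruction class}. Any central extension $E'$ of $\overline G$ receives a unique homomorphism from $E$ over $\overline G$. This homomorphism carries $\ob_K$ to the obstruction class in $E'$, taken relative to the image of $U^-$.

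To compute $\ob_K$, we attach a coset $g_aTU^-\subset G$ to each arc $a$. On one arc of each component, choose it so that the image of the peripheral subgroup lies in $g_aU^-g_a^{-1}$. Extend it by the rule
\begin{equation}\label{eq:flags}
g_\inn TU^-=\rho(\mu_o)^{\ep(c)}g_\out TU^-.
\end{equation}
This closes up because the longitude fixes the first coset. The big cell $\Omega=U^+TU^-$ is Zariski open and $F$ is infinite. So, after conjugating $\rho$, we may take all $g_a\in U^+$. Then
\[
\widetilde\rho(\mu_a)=g_av_ag_a^{-1}\quad\text{with }v_a\in U^-.
\]

At a crossing $c$, an \emph{admissible word} is a factorization
\[
v_o^{\ep(c)}=y_{i_m}(b_m)\cdots y_{i_1}(b_1),\qquad b_j\in F^\times,
\]
such that the elements $h_0=g_o^{-1}g_\out$ and $h_j=y_{i_j}(b_j)h_{j-1}$ all lie over $\Omega$. Define $\Delta_i$ on $\Omega$ by $\Delta_i(xdv)=\omega_i(d)^{-1}$ for $x\in U^+$, $d\in T$, $v\in U^-$. For $\SL(n)$ this is the lower right minor of size $n-i$. We put
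\[
s_j=\frac{\Delta_{i_j}(h_j)}{\Delta_{i_j}(h_{j-1})},\qquad
\nu_i(b)=x_i(-b^{-1})\,y_i(b)\,x_i(-b^{-1}),
\]
\[
\eta_j=\nu_{i_j}(b_j)\,\nu_{i_j}(b_j/s_j)^{-1},\qquad \eta(c)=\eta_m\cdots\eta_1 .
\]
In the $\SL(2)$ of the root $\alpha_i$, the image of $\nu_i(b)$ is $\left(\begin{smallmatrix}0&-b^{-1}\\ b&0\end{smallmatrix}\right)$, the matrix of a long edge with Ptolemy coordinate $b$. So $\eta_j$ lies over $\alpha_{i_j}^\vee(s_j)^{-1}\in T$.

\begin{theorem}\label{thm:univ}
Let $\rho:\pi\to\overline G$ be boundary-unipotent. Every crossing has an admissible word. For any choice of these words, and with $c_1,\dots,c_r$ as in \eqref{eq:longword}, the universal obstruction class is
\[
\ob_K=\eta(c_1)\cdots\eta(c_r).
\]
In particular, the obstruction to lifting $\rho$ to a boundary-unipotent representation in $G$ is the product of the $\alpha_{i_j}^\vee(s_j)^{-1}$ over all letters of the words at $c_1,\dots,c_r$.
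\end{theorem}

For $G=\SL(2,F)$ everything can be read from the region variables. Take a solution in the scalar case with $\chi_K=(t-1)^2$, and a basis of $V$ in which $P=(0,1)$. We drop the index $i$, so that $x(b)$ and $y(b)$ lie over the upper and lower elementary matrices. By admissibility the fixed line of $\mu_a$ is not $\ker P$. Hence $g_a=x(p_a)$ and $v_a=y(q_a)$ for some $p_a\in F$ and $q_a\in F^\times$. The matrix of $O_a$ has rows $P$ and $P\mu_a$, so its determinant is $-q_a$. By \eqref{eq:flat} and \eqref{eq:dettau},
\begin{equation}\label{eq:q}
\frac{q_o}{q_\inn}=-\frac{\det W_c}{\delta_\inn^2},\qquad \frac{q_\inn}{q_\out}=\sigma(c)^2 .
\end{equation}
This determines the $q_a$ up to a common factor, which reflects the choice of basis.

Suppose that $F=\R$ and $L$ is a knot. Then all $q_a$ have the same sign. We always choose the basis so that they are positive, which means that the meridians turn vectors counterclockwise. The center of the universal cover of $\PSL(2,\R)$ is generated by the counterclockwise half turn, and we identify it with $\Z$. The \emph{Euler number} $\eu(\rho)\in\Z$ is the obstruction class in this cover, with unipotent elements lifted along their one-parameter subgroups.

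\begin{theorem}\label{thm:euler}
For a scalar solution with $\chi_K=(t-1)^2$ over an infinite field, Theorem~\ref{thm:univ} holds with
\[
\eta(c)=\nu\big(\ep(c)q_o\big)\;\nu\big(\ep(c)q_o/\sigma(c)\big)^{-1}.
\]
If $F=\R$ and $L$ is a knot, then
\[
\eu(\rho)=\sum_{\sigma(c)<0}\ep(c).
\]
\end{theorem}

Let $N_\pm$ be the number of crossings of sign $\pm1$. Let $r_\pm$ be the number of components of the link obtained by the oriented smoothing of exactly these crossings.

\begin{theorem}\label{thm:MW}
Let $D$ be a knot diagram and let $\rho:\pi\to\PSL(2,\R)$ be a non-abelian boundary-parabolic representation, normalized as above. Then
\[
r_--N_-\ \leq\ \eu(\rho)\ \leq\ N_+-r_+ .
\]
In particular, $\eu(\rho)\geq1$ if $D$ is positive.
\end{theorem}

\begin{example}
The trefoil solution in \cite[Examples 4.4 and 5.2]{KKY2} has $\sigma(c)=-2,\frac13,1,\frac32$ at crossings of signs $1,1,-1,1$. So $\eu(\rho)=1$, which refines the obstruction class $-1$ found there. On the standard positive trefoil diagram, Theorem~\ref{thm:MW} reads $1\leq\eu(\rho)\leq1$, so both bounds are attained. On the diagram of Example~\ref{ex:eight} we have $N_\pm=2$ and $r_\pm=3$, and the bounds are $1\leq\eu(\rho)\leq-1$. This recovers the fact that the figure-eight knot has no non-abelian real parabolic representation.
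\end{example}

\begin{remark}
The Milnor--Wood inequality \cite{Wood}, in its form for surfaces with boundary, gives $|\eu(\rho)|\leq2g-1$ for a knot of genus $g\geq1$. An oriented smoothing changes the number of components by one. Hence $N_\pm-r_\pm\leq N-s$, where $s$ is the number of Seifert circles. If Seifert's algorithm gives a surface of minimal genus, as it does for alternating diagrams, then $N-s=2g-1$. For such diagrams Theorem~\ref{thm:MW} therefore implies the Milnor--Wood inequality, and the figure-eight knot shows that it can be strictly stronger.
\end{remark}

\subsection{Proof of Theorem \ref{thm:univ}}

We first construct an admissible word for $v=v_o^{\ep(c)}$. By \eqref{eq:flags}, both $h_0$ and $vh_0$ lie over $\Omega$. Fix a reduced word $(i_1,\dots,i_l)$ for the longest element of the Weyl group, and put
\[
Y(\mathbf b)=y_{i_l}(b_l)\cdots y_{i_1}(b_1).
\]
This is Lusztig's parametrization \cite{Lus}. It is a birational map from affine $l$-space to $U^-$ in every characteristic, since it is a chart of the Bott--Samelson resolution of $G/TU^+$.

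Let $h$ lie over $\Omega$. The condition that $y_{i_j}(b_j)\cdots y_{i_1}(b_1)h$ lie over $\Omega$ for all $j$ is open in $\mathbf b$ and holds at $\mathbf b=0$. So it holds for generic $\mathbf b$. As $F$ is infinite, we can therefore choose $v'\in U^-$ such that
\[
v'=Y(\mathbf b),\qquad v'v^{-1}=Y(\mathbf b'),\qquad \mathbf b,\mathbf b'\in(F^\times)^l,
\]
where $\mathbf b$ satisfies the condition for $h=h_0$ and $\mathbf b'$ satisfies it for $h=vh_0$. Then $v=Y(\mathbf b')^{-1}Y(\mathbf b)$ is an admissible word.

The computation of $\ob_K$ rests on an identity in rank one. Let $b\in F^\times$, $z\in F$ and $s=1+bz$. The definition of $\nu_i$ says that $y_i(b)=x_i(1/b)\nu_i(b)x_i(1/b)$, so
\begin{equation}\label{eq:r0}
y_i(b)\,x_i(z)=x_i(1/b)\,\nu_i(b)\,x_i(s/b).
\end{equation}
If $s\neq0$, the same definition gives $x_i(s/b)=\nu_i(b/s)^{-1}x_i(-s/b)\,y_i(b/s)$. By (S3), the element $\nu_i(b)\nu_i(b/s)^{-1}$ conjugates $x_i(-s/b)$ to $x_i(-1/(sb))$. Hence
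\begin{equation}\label{eq:r1}
y_i(b)\,x_i(z)=x_i(z/s)\cdot\nu_i(b)\,\nu_i(b/s)^{-1}\cdot y_i(b/s).
\end{equation}

Given any admissible word, we claim that $h_j\in U^+\eta_j\cdots\eta_1U^-$ in $E$. This is clear for $j=0$. Assume it for $j-1$, and put $i=i_j$ and $b=b_j$. By (S4) there is $z\in F$ with
\[
h_{j-1}\in U_i^+\,x_i(z)\,\eta_{j-1}\cdots\eta_1U^-,\qquad
h_j\in U_i^+\,y_i(b)x_i(z)\,\eta_{j-1}\cdots\eta_1U^-.
\]
If $s=1+bz$ were $0$, then by \eqref{eq:r0} the element $h_j$ would lie over $U^+\nu_i(b)TU^-$, which is disjoint from $\Omega$. So \eqref{eq:r1} applies. Since $\eta_{j-1}\cdots\eta_1$ normalizes $U^-$, we obtain
\[
h_j\in U^+\,\nu_i(b)\nu_i(b/s)^{-1}\,\eta_{j-1}\cdots\eta_1U^-.
\]
Applying $\Delta_i$ shows that $s=s_j$, which proves the claim.

For $j=m$ the claim gives $\widetilde\rho(\mu_o)^{\ep(c)}g_\out=g_oh_m\in U^+\eta(c)U^-$. The $U^+$-factor of an element of $\Omega$ is unique, and here it is $g_\inn$ by \eqref{eq:flags}. Therefore
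\begin{equation}\label{eq:step}
\widetilde\rho(\mu_o)^{\ep(c)}\in g_\inn\,\eta(c)\,U^-g_\out^{-1}.
\end{equation}
Multiply these relations over $c_1,\dots,c_r$, and let $a$ be the initial arc. We get
\[
\widetilde\rho\big(\ell_K\mu_a^{\wri(K)}\big)\in g_a\,\eta(c_1)\cdots\eta(c_r)\,U^-g_a^{-1}.
\]
By \eqref{eq:ob} the same element lies in $g_a\,\ob_K\,U^-g_a^{-1}$. Both $\ob_K$ and $\eta(c_1)\cdots\eta(c_r)$ lie over $T$, and the preimage of $T$ meets $U^-$ trivially. So they are equal. \qed

\subsection{Proof of Theorem \ref{thm:euler}}

The word $v_o^{\ep(c)}=y(\ep(c)q_o)$ has one letter, so it is admissible. Let $\xi$ be the fixed vector $(p_\out,1)^{\mathsf T}$ of $\mu_\out$. The function $\Delta$ is the lower right entry, so $s_1=P\mu_o^{\ep(c)}\xi$. Now $O_\out\xi$ is the constant sequence $1$, and $\Sigma(c)$ multiplies constant sequences by $\delta_\inn/\delta_\out=\sigma(c)$. So \eqref{eq:Sigma} gives $s_1=\sigma(c)$, which is the first assertion. We also record, from \eqref{eq:r1} and \eqref{eq:step}, that with $z_c=p_\out-p_o$ we have
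\begin{equation}\label{eq:p}
\sigma(c)=1+\ep(c)q_oz_c,\qquad p_\inn-p_o=\frac{z_c}{\sigma(c)},\qquad p_\out-p_\inn=\frac{\ep(c)q_oz_c^2}{\sigma(c)} .
\end{equation}

Let $F=\R$ and map $E$ to the universal cover of $\PSL(2,\R)$. The groups $x(\R)$ and $y(\R)$ go to the one-parameter subgroups. Indeed, in both extensions $x(3b)$ is the commutator of a lift of $\mathrm{diag}(2,\frac12)$ with a lift of $x(b)$, and similarly for $y$.

Follow the vector $(1,0)$ through the three factors of $\nu(b)$. It is first fixed, then moves along a straight line to $(1,b)$, and then along a straight line to $(0,b)$. So $\nu(b)$ turns it by a quarter turn in the direction $\operatorname{sgn}b$. An element lying over $T$ turns both coordinate axes by the same integral number of half turns, and this number is additive. For $\nu(b)\nu(b/s)^{-1}$ it is $\frac12(\operatorname{sgn}b-\operatorname{sgn}(b/s))$. Since $q_o>0$, the element $\eta(c)$ contributes $\ep(c)$ if $\sigma(c)<0$, and $0$ otherwise. Summing over the crossings gives the formula. \qed

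\subsection{Proof of Theorem \ref{thm:MW}}

Lift $\rho$ to $\SL(2,\R)$ with unipotent meridians. They are non-trivial, so $\rho$ is the holonomy of a real scalar solution and \eqref{eq:p} applies. Some $z_c$ is non-zero, since otherwise all $p_a$ would be equal and $\rho$ would be abelian.

Let $X$ be the set of positive crossings with $z_c\neq0$. Smooth the crossings in $X$, and let $r(X)$ be the number of resulting components. Label each segment by the number $p_a$ of its original arc. We count the positive jumps of the label along the oriented components, using \eqref{eq:p}.
\begin{itemize}
\item At $c\in X$ there are two jumps, $p_o-p_\inn=-z_c/\sigma(c)$ and $p_\out-p_o=z_c$. If $\sigma(c)>0$, exactly one of them is positive. If $\sigma(c)<0$, then $z_c<0$ and neither is positive.
\item At a positive crossing outside $X$ we have $\sigma(c)=1$, and there is no jump.
\item At a negative crossing the only jump is $p_\out-p_\inn$. It is positive exactly when $\sigma(c)<0$.
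\end{itemize}
By Theorem~\ref{thm:euler}, the total number of positive jumps is $|X|-\eu(\rho)$.

Every component has a non-zero jump. If $X\neq\emptyset$, this is because $D$ is a knot diagram, so that each component passes through a smoothed crossing. If $X=\emptyset$, it is because some $z_c\neq0$. The jumps along a component add up to zero, so every component has a positive jump. Hence $\eu(\rho)\leq|X|-r(X)$. Adding a crossing to $X$ changes $r(X)$ by one, so $|X|-r(X)\leq N_+-r_+$.

For the lower bound, smooth instead the set $X'$ of negative crossings with $z_c\neq0$. In the same way the number of negative jumps is $|X'|+\eu(\rho)$, and it is at least $r(X')$. Thus $\eu(\rho)\geq r(X')-|X'|\geq r_--N_-$. \qed

\section{Wirtinger generators of the holonomy}\label{sec:wirt}

Let $w$ be a solution of any rank and size. At each crossing we define
\[
J(c)=(\tau_0^{-1}\tau_1)^{\ep(c)}:V_\inn\to V_\out .
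\]
In the scalar case, \eqref{eq:taumatrix} gives $J(c)=H_\out W_c^{-1}C_o^{\,\ep(c)}W_cH_\inn^{-1}$.

\begin{theorem}\label{thm:wirt}
Fix a segment $e_0$ and identify $V$ with $V_{e_0}$. For a segment $e$, let $Q:V_{e_0}\to V_e$ be the composition of the maps $\tau(\kappa)^{\pm1}$ along any chain of corners leading from $e_0$ to $e$. Then
\[
\rho(\mu_e)=Q^{-1}\,t\,Q.
\]
If $e$ is reached from $e_0$ by following the link and passing under $c_1,\dots,c_i$, then $Q=J(c_i)\cdots J(c_1)$.
\end{theorem}

\begin{proof}
By \eqref{eq:flat} we have $\tau(\kappa)=O_oO_u^{-1}$ for a corner between $u$ and $o$, and $J(c)=O_\out O_\inn^{-1}$. So both products equal $O_eO_{e_0}^{-1}$. The formula follows from $O_e\,\rho(\mu_e)=t\,O_e$.
\end{proof}

\begin{remark}
The maps $\tau(\kappa)$ take the place of the Ptolemy coordinates of \cite{KKY2}. In the scalar case they are rational in the variables of a single crossing, with no square roots and no scaling parameters. They are not Ptolemy coordinates in the sense of \cite{GTZ}, and we have not defined segment variables in higher rank. For $\SL(n)$ with $n\geq3$, the terms $\eta(c)$ of Theorem~\ref{thm:univ} are computed from the Wirtinger matrices of Theorem~\ref{thm:wirt}. We do not have a formula for them in the variables of one crossing alone.
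\end{remark}

\end{document}
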